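\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thmu}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
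\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\aA}{{\mathcal A}}
\newcommand{\bB}{{\mathcal B}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\nN}{{\mathcal N}}
\newcommand{\oO}{{\mathcal O}}
\newcommand{\uU}{{\mathcal U}}
\newcommand{\xX}{{\mathcal X}}
\newcommand{\yY}{{\mathcal Y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}

\numberwithin{equation}{section}

\title[Clifford's Inequality and Automatic Transversality]{Clifford's
Inequality and Sharp Automatic Transversality in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Clifford's inequality for real linear Cauchy-Riemann type operators
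on line bundles, allowing punctures and totally real boundary conditions.
This improves Wendl's automatic transversality theorem for $J$--holomorphic
curves in $4$--dimensional cobordisms. The bounds on the space of
infinitesimal deformations drop by a factor of up to two in the genus, and
boundary components of odd normal Maslov index no longer count against
regularity. The result is optimal for each individual curve that is
injective almost everywhere: every dimension permitted by our bounds occurs
after a $C^0$--small change of $J$ that leaves $J$ unchanged along the curve.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The infinitesimal deformations of a pseudoholomorphic curve in an almost
complex $4$--manifold are governed by a Cauchy-Riemann type operator on a line
bundle. Solutions have only positive zeroes, and counting these gives
regularity criteria that hold for every~$J$. This idea is due to Gromov
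\cite{Gromov} and Hofer-Lizan-Sikorav \cite{HLS}. It was extended to closed
curves with critical points by Ivashkovich-Shevchishin \cite{IS}, and to
punctured curves with boundary by Wendl \cite{Wendl}.

Wendl's theorem also bounds the dimension of the kernel when regularity may
fail. Consider for instance a closed embedded curve of genus $g$ and
self-intersection~$d$. Its normal operator has maximal rank unless
$0\le d\le 2g-2$, and in this range \cite[Theorem~1]{Wendl} bounds the
dimension of the kernel by $\min\{2d+2,2g\}$. For integrable $J$ one can do
much better, by a classical result (see \cite[Chapter~III, \S1]{ACGH}):

\begin{thmu}[Clifford]
On a closed Riemann surface of genus $g$, the holomorphic sections of a line
bundle of degree $0\le d\le 2g-2$ form a space of real dimension at most
$2\lfloor d/2\rfloor+2$.
\end{thmu}

The usual proofs rely on multiplying sections or on the complex geometry of
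linear systems, and neither is available for an operator that is only real
linear. We show that the inequality nevertheless holds for every~$J$. We prove
a version of it in the full generality of \cite[Theorem~1]{Wendl}, and we show
that this version cannot be improved.

For planar domains, bounds of this kind belong to the classical theory of the
Riemann-Hilbert problem; see \cite[Chapter~IV]{Vekua} with its appendix by
Bojarski, and \cite{Zverovich} for holomorphic functions on surfaces. The main
new point in our upper bound is the treatment of handles. Boundary components
of odd Maslov index enter through an elementary parity argument, as do the
components of odd degree in the Clifford inequalities for real algebraic
curves of Huisman and Monnier \cite{Huisman,Monnier}. Doan and Walpuski
\cite{DW} raised the general question of which kernel dimensions occur in a
family of elliptic operators; Theorem~\ref{thm:linear} below answers it for
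real linear Cauchy-Riemann type operators on line bundles. In a different
direction, Ji and Yao \cite{JY} recently obtained surjectivity criteria in
higher rank over closed surfaces. In rank one their hypotheses imply the
degree condition of \cite{HLS}.

\subsection{The setting}

We use the framework of \cite[\S1.1]{Wendl}. Thus $(W,J)$ is an almost complex
$4$--manifold with cylindrical ends modelled on stable Hamiltonian structures,
and $L\subset W$ is a properly embedded totally real surface, possibly empty.
Let $(\Sigma,j)$ be a compact connected Riemann surface of genus $g$ with
$m\ge0$ boundary components, let $\Gamma\subset\interior\Sigma$ be finite, and
put $\dot\Sigma=\Sigma\setminus\Gamma$. Throughout,
$$
u:(\dot\Sigma,j)\to(W,J),\qquad u(\p\Sigma)\subset L,
$$
is a non-constant asymptotically cylindrical holomorphic curve with Morse-Bott
asymptotic orbits. The symbol $\bc$ denotes a choice of asymptotic
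constraints, which specifies the punctures at which the orbit is held fixed.

Write $\ind(u;\bc)$ for the virtual dimension of the constrained moduli space
at~$u$, and $\Gamma_0(\bc)\subset\Gamma$ for the set of even punctures. For
nondegenerate orbits these are the punctures of even Conley-Zehnder index; see
\cite[\S3.2]{Wendl} for the general case. Let $Z(du)$ be the sum of the orders
of the critical points of~$u$, where boundary points have weight~$\frac12$.
The normal first Chern number is determined by
\begin{equation}\label{eqn:cN}
2c_N(u;\bc)=\ind(u;\bc)-2+2g+\#\Gamma_0(\bc)+m .
\end{equation}
We are interested in the dimension of the space of infinitesimal deformations
$$
\kappa(u;\bc):=\dim\big(\ker D\dbar_J(j,u)/\aut(\dot\Sigma,j)\big),
$$
where $D\dbar_J(j,u)$ is the linearized Cauchy-Riemann operator, including
variations of~$j$. The curve is \emph{regular} if this operator is surjective,
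or equivalently if $\kappa(u;\bc)=\ind(u;\bc)$.

One further topological invariant is needed.

\begin{defn}\label{defn:parity}
A component $C\subset\p\Sigma$ is \emph{even} or \emph{odd} according to the
parity of
$$
\langle w_1(TL),u_*[C]\rangle+\sum_{z\in C}\ord(du;z).
$$
Let $m_0$ and $m_1$ be the numbers of even and odd components, and set
$$
h:=\#\Gamma_0(\bc)+m_0,\qquad d:=c_N(u;\bc)-Z(du)-\tfrac12m_1 .
$$
\end{defn}

We will see that $d$ is an integer. By \eqref{eqn:cN},
\begin{equation}\label{eqn:indexu}
\ind(u;\bc)-2Z(du)=2d+2-2g-h .
\end{equation}

\subsection{Sharp transversality results}

For integers $g,h\ge0$ and $d$, define
\begin{equation}\label{eqn:M}
M(g,h,d)=
\begin{cases}
0 & \text{if $d<0$,}\\
d+1+\epsilon & \text{if $0\le d\le 2g+h-2$,}\\
2d+2-2g-h & \text{if $d\ge 2g+h-1$,}
\end{cases}
\end{equation}
where $\epsilon=1$ if $h=0$ and $d$ is even, and $\epsilon=0$ otherwise. We
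call $0\le d\le 2g+h-2$ the \emph{special range}. Outside it,
$M(g,h,d)=\max\{0,2d+2-2g-h\}$.

\begin{thm}\label{thm:bound}
Every curve $u$ as above satisfies
\begin{equation}\label{eqn:bound}
\max\{\ind(u;\bc),2Z(du)\}\le\kappa(u;\bc)\le 2Z(du)+M(g,h,d).
\end{equation}
In particular, $u$ is regular if
\begin{equation}\label{eqn:criterion}
\ind(u;\bc)>c_N(u;\bc)+Z(du)-\tfrac12m_1 .
\end{equation}
\end{thm}

\begin{remark}
The criterion in \cite[Theorem~1]{Wendl} is \eqref{eqn:criterion} without the
last term. By \eqref{eqn:cN}, our condition reads
$$
\ind(u;\bc)>2g+\#\Gamma_0(\bc)+m_0-2+2Z(du),
$$
so odd boundary components, like odd punctures, have dropped out. For example,
an immersed curve of genus zero and nonnegative index is regular if all its
punctures and boundary components are odd, however many there are. In
index~$0$ this falls outside the earlier criterion as soon as $m\ge2$.
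\end{remark}

\begin{remark}
The following table compares the upper bounds for $\kappa(u;\bc)$ when $u$ is
immersed and has index~$0$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
 & \cite[Theorem~1]{Wendl} & Theorem~\ref{thm:bound}\\ \hline
closed & $2g$ & $2\lceil g/2\rceil$\\
$m=0$, $h>0$ & $\max\{2g,\,g+h/2\}$ & $g+h/2$\\
$\Gamma=\emptyset$, $m_0>0$ & $2g+m-1$ & $g+m_0/2$
\end{tabular}
\end{center}
\end{remark}

Call $z\in\dot\Sigma$ an \emph{injective point} if $du(z)\ne0$ and
$u^{-1}(u(z))=\{z\}$. The hypothesis of the next theorem holds for embedded
curves. It also holds for all somewhere injective curves without boundary,
since these have only finitely many non-injective points \cite{Siefring}.

\begin{thm}\label{thm:sharp}
Suppose almost every point of $\dot\Sigma$ is an injective point of~$u$, and
let $k$ be any integer between the two bounds in \eqref{eqn:bound},
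inclusive. Then there are smooth almost complex structures $J'$, arbitrarily
$C^0$--close to $J$, such that:
\begin{enumerate}
\item $J'=J$ along the image of $u$ and outside a compact subset of $W$, and
$L$ is totally real for~$J'$;
\item as a $J'$--holomorphic curve, $u$ has $\kappa(u;\bc)=k$.
\end{enumerate}
If $J$ is compatible with a symplectic form on $W$, then $J'$ can be chosen
compatible with the same form.
\end{thm}

Here $(W,J')$ has the same cylindrical ends as $(W,J)$ after enlarging the
compact part, and $j$, $\ind(u;\bc)$, $Z(du)$, $h$ and $d$ are unchanged. When
\eqref{eqn:criterion} fails we have $d\le 2g+h-2$, hence
$M(g,h,d)>2d+2-2g-h$. This gives:

\begin{cor}
A curve as in Theorem~\ref{thm:sharp} is regular for every $J'$ satisfying
\textup{(1)} if and only if \eqref{eqn:criterion} holds.\qed
\end{cor}

\begin{remark}
For holomorphic line bundles of even degree $0<d<2g-2$, equality in Clifford's
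theorem forces the surface to be hyperelliptic. Theorem~\ref{thm:sharp} shows
that no such rigidity holds for general~$J$, since the maximum is attained for
every~$j$. Note also that Theorem~\ref{thm:bound} applies to multiple covers,
but we do not claim that it is optimal for a given cover.
\end{remark}

\subsection{Outline of the proofs}

By the results of \cite{Wendl} on the normal operator, both theorems reduce to
a linear statement, Theorem~\ref{thm:linear}. We carry out this reduction in
\S\ref{sec:curves}.

The upper bound is proved in \S\ref{sec:linear}. The standard argument spends
two real dimensions of the kernel to force one zero at a chosen point. We show
that two dimensions suffice to force \emph{two} zeroes somewhere in a chosen
handle. Collapsing the complement of the handle gives a torus, and adding up
the zeroes in this torus defines a map on the projectivized kernel. This is a
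topological substitute for the Abel-Jacobi map. It need not be constant, but
it is nullhomotopic, and this is enough for a cup product argument of
Borsuk-Ulam type. Arguments of that type were used by S\'evennec
\cite{Sevennec} to bound eigenvalue multiplicities on surfaces.

Operators with large kernel are constructed in \S\ref{sec:construction}. We
start either from the real polynomials on $\CC P^1$ or from a perturbed
hyperelliptic linear system. We then insert the ends, the boundary components
and any missing handles at very small scale, in the spirit of the limit linear
series of Eisenbud and Harris \cite{EH}. The kernel can be made to survive
because both models satisfy Petri's condition, in the sense of
\cite{WendlSuper,DW}. This yields an extremal operator for \emph{some} complex
structure on~$\Sigma$. To return to the given one, we imitate the change of
complex structure by rapidly oscillating zeroth order terms, using the
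homogenization theorem of Marino and Spagnolo \cite{MS}.

\section{Cauchy-Riemann type operators on line bundles}
\label{sec:linear}

\subsection{Generalities}
\label{subsec:general}

Let $E\to\dot\Sigma$ be a complex line bundle, $\ell\subset E|_{\p\Sigma}$ a
real line subbundle, and $F=\overline{\Hom}_\CC(T\dot\Sigma,E)$. Let $\bD$ be
a smooth real linear Cauchy-Riemann type operator on $E$ that is asymptotic to
a nondegenerate asymptotic operator at each puncture, as in
\cite[\S2]{Wendl}. We assume that the coefficients converge exponentially fast
on the ends, with all derivatives, as they do for normal operators of
holomorphic curves. We regard $\bD$ as a Fredholm operator
$$
\bD:H^1_\ell(E)\to L^2(F),
$$
where the subscript imposes the boundary condition~$\ell$. By elliptic
regularity, the kernel and index are the same as on $W^{1,p}$ for $p>2$.

Let $\Gamma_0$ be the set of even punctures. Let
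$c_1(\bD)\in\frac12\ZZ$ be the adjusted first Chern number of
\cite[\S2.2]{Wendl}. It is the sum of the relative first Chern number of $E$,
half the Maslov index of $\ell$, and an integer for each puncture that depends
only on the asymptotic operator and the trivialization there. We use three
facts from \cite[\S2.2]{Wendl}.
\begin{enumerate}
\item[(F1)] $2c_1(\bD)=\ind\bD-2+2g+\#\Gamma_0+m$.
\item[(F2)] A nontrivial $v\in\ker\bD$ has finitely many zeroes, all of
positive order. Near an interior zero of order $n$ it has the form
$cz^n+o(|z|^n)$ with $c\ne0$. It also has an integer order of asymptotic
vanishing $\ord(v;z)\ge0$ at each $z\in\Gamma$, and
$$
\sum_{z\in\interior\Sigma}\ord(v;z)+\frac12\sum_{z\in\p\Sigma}\ord(v;z)
=c_1(\bD),
$$
where the first sum includes the punctures.
\item[(F3)] For each $z\in\Gamma_0$ there is a linear functional on $\ker\bD$
such that every nontrivial $v$ in its kernel has $\ord(v;z)\ge1$.
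\end{enumerate}
For (F3), see the proof of \cite[Proposition~2.2]{Wendl}.

Call a component $C\subset\p\Sigma$ \emph{even} if $\ell|_C$ is orientable,
i.e.~has even Maslov index, and \emph{odd} otherwise. Let $m_0$ and $m_1$ count
the components of each kind, and put
$$
h=\#\Gamma_0+m_0,\qquad d=d(\bD)=c_1(\bD)-\tfrac12m_1\in\ZZ .
$$
Then (F1) becomes
\begin{equation}\label{eqn:index}
\ind\bD=2d+2-2g-h .
\end{equation}

\begin{lemma}\label{lemma:parity}
Let $v$ be a continuous section of $E$ with isolated zeroes and
$v(\p\Sigma)\subset\ell$. For a component $C\subset\p\Sigma$, the sum
$\sum_{z\in C}\ord(v;z)$ is even if and only if $C$ is even.
\end{lemma}
\begin{proof}
Near a boundary zero, represent $v$ by a function on the upper half-disk that
is real on the real axis. The order of the zero is by definition the winding
number of the reflected function \cite[Appendix~A]{Wendl}. This is $1/\pi$
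times the change of argument along a small semicircle, so it is odd precisely
when $v|_C$ changes sign. The number of sign changes around $C$ is even
precisely when $\ell|_C$ is orientable.
\end{proof}

Our goal in this section and the next is the following result.

\begin{thm}\label{thm:linear}
Let $\bD$ be as above.
\begin{enumerate}
\item We have $\dim\ker\bD\le M(g,h,d)$.
\item Let $\oO\subset\interior\dot\Sigma$ be an open set of full measure, and
let $k$ be an integer with $\max\{0,\ind\bD\}\le k\le M(g,h,d)$. Then there is
a smooth real linear bundle map $A:E\to F$ with compact support in $\oO$ such
that $\dim\ker(\bD+A)=k$.
\end{enumerate}
\end{thm}

\subsection{Zeroes in a handle}

A \emph{handle} is a compact subsurface $H\subset\interior\dot\Sigma$ of genus
one with one boundary circle. There exist $g$ pairwise disjoint handles.

\begin{lemma}\label{lemma:handle}
Let $V\subset\ker\bD$ be a subspace with $\dim V\ge3$, and let
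$\alpha$ be the generator of $H^1(\PP(V);\ZZ_2)$, where $\PP(V)$ is the real
projectivization. For a handle $H$, let $\uU_H\subset\PP(V)$ consist of those
$[v]$ that have at most one zero in $H$, counted with multiplicity. Then
$\uU_H$ is open, and $\alpha^2$ restricts to zero on it.
\end{lemma}
\begin{proof}
The number of zeroes in a small disk is a winding number, and all zeroes count
positively. Hence interior zeroes, with their multiplicities, depend
continuously on $[v]$. Since $H$ is compact, $\uU_H$ is open.

Choose a continuous map $\varphi:\dot\Sigma\to\TT^2=\RR^2/\ZZ^2$ that sends
$\interior H$ diffeomorphically onto $\TT^2\setminus\{0\}$ and everything else
to~$0$. Using addition in $\TT^2$, define a continuous map
$$
\Phi:\PP(V)\to\TT^2,\qquad \Phi([v])=\sum_{z\in H}\ord(v;z)\,\varphi(z).
$$
As $\pi_1(\PP(V))$ is finite, $\Phi$ lifts to $\RR^2$ and is nullhomotopic.

Every class in $H_2(\uU_H;\ZZ_2)$ is represented by a smooth map
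$f:S\to\uU_H$ from a closed surface, not necessarily orientable. It therefore
suffices to show that $\langle f^*\alpha^2,[S]\rangle=0$ for all such maps.

Let $S_0\subset S$ be the set of $y$ for which $f(y)$ has a zero in
$\interior H$. This zero is unique and simple, hence nondegenerate by (F2).
The implicit function theorem shows that $S_0$ is open and that the zero
defines a smooth map $x:S_0\to\interior H$. We have $\Phi\circ f=\varphi\circ
x$ on $S_0$, and $\Phi\circ f=0$ elsewhere. Choose a regular value
$o\in\interior H$ of~$x$. The set $x^{-1}(o)=(\Phi\circ f)^{-1}(\varphi(o))$
is finite, and its cardinality modulo $2$ is the mod~$2$ degree of
$\Phi\circ f$. Since $\Phi$ is nullhomotopic, $\#x^{-1}(o)$ is even.

Now let $\gamma\to\PP(V)$ be the tautological line bundle. Evaluation at $o$
defines a section of
$$
\Hom_\RR(f^*\gamma,E_o)\cong f^*\gamma\oplus f^*\gamma
$$
whose zero set is $x^{-1}(o)$. These zeroes are transverse. Indeed, if
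$y\mapsto v_y$ is a local lift of $f$ near $y_0\in x^{-1}(o)$, then
differentiating $v_y(x(y))=0$ shows that the derivative of $y\mapsto v_y(o)$
at $y_0$ is $-dv_{y_0}(o)\circ dx(y_0)$, which is invertible. The bundle has
second Stiefel-Whitney class $f^*\alpha^2$, so
$\langle f^*\alpha^2,[S]\rangle=\#x^{-1}(o)=0$ in $\ZZ_2$.
\end{proof}

\subsection{The dimension bound}

\begin{prop}\label{prop:forcing}
Let $a,b,n$ be nonnegative integers with $a\le h$ and $b\le g$. If
$\dim\ker\bD>a+2b+2n$, then $d\ge a+2b+n$.
\end{prop}
\begin{proof}
Choose disjoint handles $H_1,\dots,H_b$, and $n$ distinct points of
$\interior\dot\Sigma$ outside them. Choose also $a$ of the $h$ even punctures
and even boundary components. Let $V\subset\ker\bD$ be defined by the
following linear conditions: $v$ vanishes at the $n$ points, $v$ lies in the
kernel of the functional (F3) at each chosen puncture, and $v$ vanishes at one
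specified point of each chosen boundary component. These are $2n+a$ real
conditions, so $\dim V\ge2b+1$.

We claim that some nontrivial $v\in V$ has at least two zeroes in every~$H_i$.
For $b=0$ this only says $V\ne0$. For $b>0$, suppose the claim fails, so that
the open sets $\uU_{H_i}$ cover $\PP(V)$. By Lemma~\ref{lemma:handle},
$\alpha^2$ lifts to $H^2(\PP(V),\uU_{H_i};\ZZ_2)$ for each~$i$. Then
$\alpha^{2b}$ lifts to $H^{2b}(\PP(V),\PP(V);\ZZ_2)=0$, which is impossible
because $\dim\PP(V)\ge2b$.

Apply (F2) to this section. The handles and the chosen points contribute at
least $2b+n$. Each chosen puncture contributes at least~$1$. By
Lemma~\ref{lemma:parity}, each chosen boundary component carries zeroes of
total order at least $2$ and so contributes at least~$1$, while each odd
component contributes at least~$\frac12$. Thus
$c_1(\bD)\ge a+2b+n+\frac12m_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(1)]
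By Proposition~\ref{prop:forcing}, $\dim\ker\bD\le a+2b+2n$ for every
admissible triple with $a+2b+n>d$. If $d<0$, take $a=b=n=0$. If
$d\ge2g+h-1$, take $a=h$, $b=g$ and $n=d+1-2g-h$.

In the special range take $n=0$. If $h>0$, every integer from $0$ to $2g+h$
has the form $a+2b$, and we arrange $a+2b=d+1$. If $h=0$, take $a=0$ and
$b=\lfloor d/2\rfloor+1\le g$. In every case the resulting bound is
$M(g,h,d)$.
\end{proof}

In particular, every operator with $d$ outside the special range has maximal
rank.

\section{Operators with prescribed kernel}
\label{sec:construction}

We now prove Theorem~\ref{thm:linear}(2). Outside the special range one can
take $A=0$, so we assume that the given operator $\bD$ has
$0\le d\le2g+h-2$. We abbreviate $M=M(g,h,d)$.

\subsection{Stability of the kernel}

The first lemma is a version of the usual finite dimensional reduction
(cf.~\cite[\S1.1]{DW}). It allows a weak form of convergence, which we will
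need in \S\ref{subsec:restore}.

\begin{defn}\label{defn:approx}
Let $\bL,\bL_n:\xX\to\yY$ be Fredholm operators of the same index between real
Hilbert spaces. We say that the $\bL_n$ \emph{approximate} $\bL$ if:
\begin{enumerate}
\item[(i)] there are a constant $C$ and a compact operator $\mathbf{K}$ on
$\xX$, with values in some Hilbert space, such that
$\|v\|\le C(\|\bL_nv\|+\|\mathbf{K}v\|)$ for all $v$ and all large~$n$;
\item[(ii)] whenever $v_n\weakto v$ weakly and $\bL_nv_n\to\eta$ strongly
along a subsequence, we have $\bL v=\eta$.
\end{enumerate}
\end{defn}

Convergence in the operator norm implies both conditions.

\begin{lemma}\label{lemma:stability}
Suppose the $\bL_n$ approximate $\bL$, and put $V=\ker\bL$. Let $\aA$ be a
linear space of compact operators $\xX\to\yY$ for which the map
\begin{equation}\label{eqn:Petri}
\aA\to\Hom(V,\coker\bL),\qquad A\mapsto(v\mapsto[Av])
\end{equation}
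is surjective. Then the following hold for all large~$n$.
\begin{enumerate}
\item For each integer $k$ with $\max\{0,\ind\bL\}\le k\le\dim V$, there is an
$A\in\aA$ with $\dim\ker(\bL_n+A)=k$.
\item There are $A_n\in\aA$ and isomorphisms $\psi_n:V\to\ker(\bL_n+A_n)$ such
that $\psi_nw\weakto w$ for every $w\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
After passing to a subspace of $\aA$, we may assume that \eqref{eqn:Petri} is
an isomorphism. Let $Y\subset\yY$ be a complement of $\im\bL$, and let
$\pi:\xX\to V$ be the orthogonal projection. For a bounded operator
$\bT:\xX\to\yY$, define
$$
\bT^\sharp:\xX\oplus Y\to\yY\oplus V,\qquad (v,y)\mapsto(\bT v-y,\pi v).
$$
If $\bT^\sharp$ is invertible, write
$(\bT^\sharp)^{-1}(0,w)=(\psi(\bT)w,\Theta(\bT)w)$. Then
$\Theta(\bT)\in\Hom(V,Y)$, and $\psi(\bT)$ maps $\ker\Theta(\bT)$
isomorphically onto $\ker\bT$.

The operator $\bL^\sharp$ is invertible, with $\Theta(\bL)=0$ and
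$\psi(\bL)w=w$. The derivative of $A\mapsto\Theta(\bL+A)$ at $0$ is
\eqref{eqn:Petri}. We can thus choose a closed ball $\bB\subset\aA$ about $0$
on which $(\bL+A)^\sharp$ is invertible and $A\mapsto\Theta(\bL+A)$ is a
diffeomorphism onto its image.

We claim that the operators $(\bL_n+A)^\sharp$ are bounded below, uniformly
for $A\in\bB$ and large~$n$. If not, then along a subsequence there are
$A_n\to A$ in $\bB$ and unit vectors $(v_n,y_n)\weakto(v,y)$ with
$(\bL_n+A_n)^\sharp(v_n,y_n)\to0$. Since $A$ is compact and $Y$ is finite
dimensional, $\bL_nv_n\to y-Av$ strongly. Condition (ii) gives
$(\bL+A)^\sharp(v,y)=0$, hence $(v,y)=0$. Then $y_n\to0$, and (i) gives
$v_n\to0$, a contradiction.

These operators have index $0$, so they have uniformly bounded inverses. The
same passage to weak limits shows that if $A_n\to A$ in $\bB$, then
$$
\psi(\bL_n+A_n)w\weakto\psi(\bL+A)w,\qquad
\Theta(\bL_n+A_n)\to\Theta(\bL+A).
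$$
Thus the continuous maps $A\mapsto\Theta(\bL_n+A)$ converge uniformly on $\bB$
to $A\mapsto\Theta(\bL+A)$. By the homotopy invariance of the Brouwer degree,
their images contain a neighborhood of $0\in\Hom(V,Y)$ for large~$n$. Such a
neighborhood contains maps of every possible rank, which proves~(1). For (2),
choose $A_n\in\bB$ with $\Theta(\bL_n+A_n)=0$. Then $A_n\to0$, and we take
$\psi_n=\psi(\bL_n+A_n)$.
\end{proof}

We will verify the surjectivity of \eqref{eqn:Petri} by a local criterion.

\begin{defn}
Let $V$ be a finite dimensional real vector space of solutions of a
Cauchy-Riemann type equation on a line bundle. A \emph{test disk} for $V$ is
an open coordinate disk $U$, with a trivialization in which the operator is
$\dbar$, such that a real basis of $V$ restricts to holomorphic functions on
$U$ that are linearly independent over~$\CC$.
\end{defn}

By the identity theorem, any smaller disk inside a test disk is again a test
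disk.

\begin{lemma}\label{lemma:Petri}
Let $\bD_0:\Gamma(E_0)\to\Gamma(F_0)$ be a Cauchy-Riemann type operator on a
line bundle over a connected Riemann surface without boundary. Let $V$ be a
space of solutions with a test disk~$U$. Suppose $R\subset L^2(F_0)$ is a
closed subspace of finite codimension containing $\bD_0\phi$ for every smooth
$\phi$ with compact support. Then every linear map $V\to L^2(F_0)/R$ has the
form $v\mapsto[Av]$ for a smooth real linear bundle map $A$ with compact
support in~$U$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_a$ be a basis of~$V$. If the claim is false, there are
continuous functionals $\tau_1,\dots,\tau_a$ on $L^2(F_0)$, not all zero, that
vanish on $R$ and satisfy $\sum_i\tau_i(Av_i)=0$ for all such~$A$. Write
$\tau_i(\eta)=\Re\int t_i\wedge\eta$, where $t_i$ is a $(1,0)$--form with
values in~$E_0^*$. Each $t_i$ is a weak solution of the adjoint equation,
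which is again of Cauchy-Riemann type. Hence $t_i$ is smooth, it is
holomorphic on $U$, and it vanishes identically if it vanishes on~$U$.

Taking $Av=\beta\,\bar v\,d\bar z$ with $\beta\in C_c^\infty(U,\CC)$ arbitrary,
we obtain $\sum_it_i(z)\overline{v_i(z)}=0$ on~$U$. Expanding in powers of $z$
and $\bar z$ shows that $\sum_it_i(z)\overline{v_i(z')}=0$ for all
$z,z'\in U$. The $v_i$ are independent over $\CC$, so every $t_i$ vanishes, a
contradiction.
\end{proof}

\subsection{Caps}
\label{subsec:caps}

A \emph{cap} consists of a surface $P$ with an operator $\bD_P$ as in
\S\ref{subsec:general} such that $d(\bD_P)=0$, together with the following
data: an interior point $\infty\in P$, a holomorphic coordinate $\zeta$
identifying a neighborhood of it with $\{|\zeta|>\frac12\}\cup\{\infty\}$, and
a trivialization over this neighborhood in which $\bD_P=\dbar$. The
\emph{type} of the cap is the number $r=2g(P)+h(P)$.

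Let $S_n$ be the space of solutions that are allowed a pole of order at most
$n$ at~$\infty$; thus $S_{-1}$ consists of solutions vanishing there. This is
the kernel of the operator obtained by twisting $\bD_P$ with the divisor
$n\cdot\infty$, which has $d=n$. Theorem~\ref{thm:linear}(1) and
\eqref{eqn:index} give
\begin{equation}\label{eqn:cap}
\begin{gathered}
S_{-1}=0,\qquad \dim S_{r-1}=r,\\
\text{and the operator twisted by $(r-1)\cdot\infty$ is surjective.}
\end{gathered}
\end{equation}
We use two kinds of caps.

\emph{Caps of genus zero.} Choose pairwise disjoint closed subsets
$\nN_0,\dots,\nN_\nu$ of $\dot\Sigma$, where $\nN_0$ is an interior disk and
the others are a punctured disk around each puncture and a collar of each
boundary component. Each $\nN_i$ is separated from the rest of $\dot\Sigma$ by
one circle. Attach a disk to $\nN_i$ along this circle, and extend $j$, $E$
and $\bD$ from a neighborhood of $\nN_i$ over the new disk. We can choose the
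extension of $E$ so that $d=0$, and the extension of $\bD$ so that it is
standard near the center $\infty$ of the new disk. The result is a cap. Its
type is $1$ if $\nN_i$ belongs to an even puncture or boundary component, and
$0$ otherwise.

\emph{The torus cap.} On the trivial bundle over $\CC/(\ZZ+i\ZZ)$, consider
the equation
$$
\p_{\bar z}v+b\,(v-\bar v)=0,
$$
where $b\ge0$ is smooth, not identically zero, and vanishes near a chosen
point~$\infty$. This is a cap of type~$2$. We claim that $S_0$ consists of the
real constants. If $v$ were any other solution, then by (F2) the solution
$v-c$ would have no zeroes for any $c\in\RR$, so $\Im v$ would be nowhere
zero. But integrating the equation gives $\int b\,\Im v=0$, a contradiction.

For a cap of type $r$, define a real linear projection on Laurent series by
$$
\Pi\Big(\sum_{n\in\ZZ}c_n\zeta^n\Big)
=\sum_{0\le n<r}(\Re c_n)\,\zeta^n+\sum_{n\ge r}c_n\zeta^n .
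$$
It commutes with rescaling $\zeta$ by a positive number. For the caps above,
we may assume that
\begin{equation}\label{eqn:basis}
\begin{gathered}
S_{r-1}\text{ has a basis } s_0,\dots,s_{r-1},\text{ with}\\
s_n=\zeta^n+O(|\zeta|^{n-1})\quad\text{and}\quad \Pi s_n=\zeta^n .
\end{gathered}
\end{equation}
For $r=1$ this is achieved by multiplying the trivialization by a constant,
since $S_{-1}=0$. For the torus take $s_0=1$. As $\dim S_1=2$ and
$\dim S_0=1$, there is a solution with a simple pole. We obtain $s_1$ from it
by rotating $\zeta$, multiplying by a real number and subtracting a real
constant.

For $0<\eps<\frac1{10}$, let $P^\eps$ be $P$ with
$\{|\zeta|\ge1/\eps\}\cup\{\infty\}$ removed, and put $z=\eps\zeta$. A
\emph{solution on $P^\eps$} means a smooth solution that satisfies the
boundary condition and is of class $H^1$ near the puncture, if there is one.
Such a solution is holomorphic on the annulus $\eps<|z|<1$, so we can apply
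$\Pi$ to it.

\begin{lemma}\label{lemma:cap}
For each of the caps above, $w\mapsto f=\Pi w$ is a bijection from the
solutions on $P^\eps$ to the holomorphic functions on $\{|z|<1\}$ whose first
$r$ Taylor coefficients are real. The difference $\bR_\eps f:=w-f$ extends
holomorphically to $\{|z|>\eps\}$, and
$$
\sup_{1\le|z|\le2}|\bR_\eps f|\le C\eps\sup_{|z|\le1/2}|f|,
$$
where $C$ is independent of $\eps$ and~$f$.
\end{lemma}
\begin{proof}
The Laurent series of $w-\Pi w$ has only terms of degree less than~$r$, so it
converges for all $|z|>\eps$. If $\Pi w=0$, then $w$ extends to an element of
$S_{r-1}$, and this element is zero by \eqref{eqn:basis}. This proves
injectivity.

Given $f$, write $\|f\|=\sup_{|z|\le1/2}|f|$ and
$f=\sum_{n<r}c_nz^n+f_1$, with $c_n\in\RR$. Then $|c_n|\le C\|f\|$, and
$|f_1(z)|\le C|z|^r\|f\|$ for $|z|\le\frac12$. Fix a cutoff function $\beta$
on $P$ that equals $1$ for $|\zeta|\ge2$ and is supported in $\{|\zeta|>1\}$.
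The form $(\dbar\beta)f_1$ is supported in $\{1\le|\zeta|\le2\}$ and has norm
at most $C\eps^r\|f\|$. Using a fixed right inverse for the surjective
operator in \eqref{eqn:cap}, we solve
$$
\bD_P\,\xi=-(\dbar\beta)f_1
$$
with $\xi$ having a pole of order at most $r-1$ at~$\infty$. Then
$\zeta^{1-r}\xi$ is holomorphic on $\{|\zeta|>2\}\cup\{\infty\}$, so
$$
|\xi(\zeta)|\le C\eps^r\|f\|\,|\zeta|^{r-1}\qquad\text{for }|\zeta|\ge3 .
$$
Subtracting a real combination of the $s_n$ with coefficients
$O(\eps^r\|f\|)$, we can arrange $\Pi\xi=0$ while keeping this bound. Now
$$
w=\sum_{n<r}c_n\eps^ns_n+\beta f_1+\xi
$$
is a solution on $P^\eps$ with $\Pi w=f$. For $|\zeta|\ge3$ we have
$$
w-f=\sum_{n<r}c_n\eps^n(s_n-\zeta^n)+\xi .
$$
On $1/\eps\le|\zeta|\le2/\eps$, every term on the right is $O(\eps\|f\|)$.
\end{proof}

\subsection{Two models}
\label{subsec:models}

We next construct the closed surface into which the caps will be inserted.

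\begin{lemma}\label{lemma:model}
There is a closed connected Riemann surface $X$ of genus $0$ or $g$, with a
Cauchy-Riemann type operator $\bD_X$ on a line bundle $E_X$ of degree~$d$, that
has the following properties. Let $\{P_i\}$ be the list consisting of the
$\nu+1$ caps of genus zero and $g-g(X)$ torus caps, and let $r_i$ be their
types.
\begin{enumerate}
\item There are disjoint coordinate disks $\{|z_i|\le2\}\subset X$, one for
each cap, with trivializations in which $\bD_X=\dbar$.
\item Let $V_X$ be the space of those $v\in\ker\bD_X$ whose first $r_i$ Taylor
coefficients at $z_i=0$ are real for every~$i$. Then $\dim V_X=M$.
\item $V_X$ has two disjoint test disks $U,U'$ that are disjoint from the
disks in~\textup{(1)}.
\end{enumerate}
\end{lemma}
\begin{proof}
We write sections of the degree $n$ bundle on $\CC P^1$ as functions on $\CC$
that are $O(|z|^n)$ at infinity.

\textbf{Case 1}: $M=d+1$. Take $X=\CC P^1$ and $\bD_X=\dbar$, so the kernel
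consists of the complex polynomials of degree at most~$d$. Choose distinct
real numbers $p_i$ and put $z_i=(z-p_i)/\rho$ for a small $\rho>0$. Write a
polynomial as $q_1+iq_2$, where $q_1$ and $q_2$ have real coefficients. It
lies in $V_X$ if and only if $q_2$ vanishes to order at least $r_i$ at
each~$p_i$. Since $\sum_ir_i=2g+h>d$, this means $q_2=0$. Hence $V_X$ has the
real basis $1,z,\dots,z^d$, and every disk in $\CC$ is a test disk.

\textbf{Case 2}: $h=0$, $d=2e$ and $M=2e+2$. We first work with the bundle of
degree $e$ on $\CC P^1$. Fix a smooth function $b\ge0$, not identically zero,
with compact support in $(\frac12,1)$, and consider the equation
\begin{equation}\label{eqn:perturbed}
\p_{\bar z}v+t\,b(|z|)\,\bar v=0
\end{equation}
for small $t>0$. Let $G$ be a complex linear right inverse of $\p_{\bar z}$ on
this bundle. For $c\in\{1,i\}$ and $0\le n\le e$, the equation
$v+tG(b\bar v)=cz^n$ has a unique solution $v^t_{n,c}$. It satisfies
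\eqref{eqn:perturbed}, and in $H^1$ we have
$$
v^t_{n,c}=cz^n+t\,\bar c\,w_n+O(t^2),\qquad w_n:=-G(b\bar z^n).
$$
Direct differentiation shows that $w_n$ differs by a polynomial of degree at
most $e$ from
$$
-z^{-n-1}\int_0^{|z|}2s^{2n+1}b(s)\,ds .
$$
On $\{|z|>1\}$ this is a nonzero multiple of $z^{-n-1}$. The $2e+2$ functions
$z^n,w_n$ are therefore independent over $\CC$ on any disk in that region. As
$t\to0$,
$$
v^t_{n,1}\to z^n,\qquad \frac{v^t_{n,1}+i\,v^t_{n,i}}{2t}\to w_n .
$$
So for small $t$, the $2e+2$ solutions $v^t_{n,c}$ are independent over $\CC$
on a disk in $\{|z|>1\}$. By the identity theorem, the same then holds on
every disk there.

Fix such a $t$. Let $X\to\CC P^1$ be a double branched cover of genus $g$, and
let $\bD_X$ be the pullback of the operator in \eqref{eqn:perturbed}. It acts
on a bundle of degree $2e=d$. The pullbacks of the $v^t_{n,c}$ span a subspace
of $\ker\bD_X$ of dimension $M$, which is the whole kernel by
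Theorem~\ref{thm:linear}(1). In this case all caps have type~$0$, so
$V_X=\ker\bD_X$. We choose all the required disks over $\{1<|z|<\infty\}$,
away from the branch points.
\end{proof}

\subsection{Gluing}

Let $\Omega'$ be the closure of $\dot\Sigma\setminus\bigcup_i\nN_i$. This is a
compact connected surface of genus $g$ with $\nu+1$ boundary circles.

\begin{prop}\label{prop:glued}
There are a complex structure $j'$ on $\Sigma$, inducing the given
orientation, and a Cauchy-Riemann type operator $\bD'$ on $E$ with respect to
$j'$, such that $(j',\bD')=(j,\bD)$ outside $\Omega'$, $\dim\ker\bD'=M$, and
$\ker\bD'$ has a test disk in $\interior\Omega'$.
\end{prop}
\begin{proof}
Take the model from Lemma~\ref{lemma:model}. Glue $P_i^\eps$ to
$X\setminus\bigcup_i\{|z_i|\le\frac12\}$ along the annulus
$\frac12<|z_i|<1$, identifying $z_i=\eps\zeta$ and matching the
trivializations. This gives a punctured surface $\dot\Sigma_\eps$ of genus $g$
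with an operator~$\bD_\eps$. Relative Chern numbers add under this operation,
so $d(\bD_\eps)=\deg E_X+\sum_id(\bD_{P_i})=d$.

We describe the kernel of $\bD_\eps$ by an equation on~$X$. Put
$\Delta_i=\{|z_i|\le1\}$ and $X^\circ=X\setminus\bigcup_i\Delta_i$. Let
$\xX\subset H^1(E_X)$ be the closed subspace of sections that, for every $i$,
are holomorphic on $\interior\Delta_i$ and have real first $r_i$ Taylor
coefficients there. Let $\yY$ be the space of $E_X$--valued $(0,1)$--forms of
class $L^2$ on $X^\circ$, extended by zero to~$X$. Then $\bD_X$ restricts to
an operator
$$
\bL:\xX\to\yY,\qquad\ker\bL=V_X .
$$
It is Fredholm, because $\xX$ has finite codimension in $\bD_X^{-1}(\yY)$ and
$\yY\cap\im\bD_X$ is closed with finite codimension in~$\yY$.

Choose cutoff functions $\chi_i$ that equal $1$ near $\Delta_i$ and are
supported in $\{|z_i|<2\}$. For $v\in\xX$ write $f_i=v|_{\interior\Delta_i}$,
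and define
$$
\bL_\eps v=\bL v+\sum_i(\dbar\chi_i)\,\bR_\eps f_i ,
$$
using the operator $\bR_\eps$ of the $i$th cap in the $i$th term. Since
$\sup_{|z_i|\le1/2}|f_i|\le C\|v\|_{H^1}$, Lemma~\ref{lemma:cap} gives
$\|\bL_\eps-\bL\|=O(\eps)$.

Let $A$ be a bundle map with compact support in~$U$. For $v\in\xX$, define a
section $\tilde v$ over $\dot\Sigma_\eps$ as follows. On $P_i^\eps$ it is the
solution corresponding to $f_i$, and on
$X\setminus\bigcup_i\{|z_i|\le\frac12\}$ it is
$v+\sum_i\chi_i\bR_\eps f_i$. The two definitions agree on the overlaps. The
form $(\bD_\eps+A)\tilde v$ vanishes on the $P_i^\eps$ and equals
$(\bL_\eps+A)v$ on~$X^\circ$. Conversely, any $\tilde v\in\ker(\bD_\eps+A)$
comes from a unique $v\in\xX$, namely $v=f_i:=\Pi(\tilde v|_{P_i^\eps})$ on
$\interior\Delta_i$ and $v=\tilde v-\sum_i\chi_i\bR_\eps f_i$ elsewhere. We
thus have an isomorphism
$$
\ker(\bL_\eps+A)\cong\ker(\bD_\eps+A)
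$$
that does not change sections on~$U'$.

Let $\aA$ be the space of all such bundle maps~$A$; they act as compact
operators $\xX\to\yY$. Lemma~\ref{lemma:Petri}, applied on $X^\circ$, shows
that \eqref{eqn:Petri} is surjective. Apply Lemma~\ref{lemma:stability}(2) to
a sequence $\eps_n\to0$. We obtain $A_n\in\aA$ such that
$\ker(\bL_{\eps_n}+A_n)$ has dimension $M$ and has a basis converging weakly
in $H^1$ to a basis of~$V_X$. These sections are holomorphic on $U'$ and
converge in $L^2(U')$. Linear independence over $\CC$ is an open condition, so
$U'$ is a test disk for $\ker(\bD_{\eps_n}+A_n)$ when $n$ is large. Fix such
an~$n$.

The surface $\dot\Sigma_{\eps_n}$ contains a copy of a neighborhood of
$\bigcup_i\nN_i$. The closure of the complement of $\bigcup_i\nN_i$ in it is a
compact connected surface of genus $g$ with $\nu+1$ boundary circles. The
identification of the $\nN_i$ therefore extends to an orientation preserving
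diffeomorphism $\dot\Sigma\to\dot\Sigma_{\eps_n}$. The identification of the
bundles extends as well, since the only obstruction is the difference of
relative Chern numbers, which is $d(\bD)-d(\bD_{\eps_n})=0$. Pulling back the
complex structure and the operator $\bD_{\eps_n}+A_n$ gives $j'$ and~$\bD'$.
\end{proof}

\subsection{Restoring the complex structure}
\label{subsec:restore}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(2)]
Take $j'$ and $\bD'$ from Proposition~\ref{prop:glued}, and note that
$\ind\bD'=\ind\bD$. Enlarge $\Omega'$ by a collar to a compact surface
$\Omega\subset\interior\dot\Sigma$. Since $\p\Omega\ne\emptyset$, we can
trivialize $E$ over $\Omega$ and write sections there as $v=x+iy$ with $x$ and
$y$ real.

A complex valued $(0,1)$--form is determined by its imaginary part. Taking
imaginary parts thus identifies the target bundles of both $\bD$ and $\bD'$
over $\Omega$ with $T^*\Omega$, and the two identifications agree
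outside~$\Omega'$. We may therefore regard $\bD$ and $\bD'$ as operators
$H^1_\ell(E)\to L^2(F)$. Let $*\lambda=-\lambda\circ j$ and
$*'\lambda=-\lambda\circ j'$ be the Hodge operators on $1$--forms. With the
convention $\dbar v=dv+i\,dv\circ j$, we have on $\Omega$
$$
\bD v=dy-{*dx}+a(v),\qquad \bD'v=dy-{*'dx}+a'(v),
$$
where $a$ and $a'$ are smooth real linear zeroth order terms that agree
outside~$\Omega'$.

Let $\sigma_n$ be the functions provided by Proposition~\ref{prop:isotropic}.
Choose $\chi_n\in C_c^\infty(\oO\cap\interior\Omega')$ with $0\le\chi_n\le1$
and $\chi_n\to1$ almost everywhere on $\Omega'$, and put
$a_n=a+\chi_n(a'-a)$. Define $\bD_n$ to equal $\bD$ outside $\Omega'$, and on
$\Omega$ set
$$
\bD_nv=dy-\sigma_n\,{*dx}+a_n(v).
$$

\textbf{Step 1}: \emph{$\bD_n$ is equivalent to a zeroth order perturbation
of~$\bD$.} Define a real bundle automorphism of $E$ by
$G_n(x+iy)=\sigma_n^{-1/2}x+i\sigma_n^{1/2}y$, extending $\sigma_n$ by $1$
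outside~$\Omega$. The first order part of $\sigma_n^{-1/2}\bD_nG_n$ on
$\Omega$ is $dy-{*dx}$. Hence for any smooth bundle map $A$ with compact
support in $\oO$,
\begin{equation}\label{eqn:conjugate}
\sigma_n^{-1/2}(\bD_n+A)\,G_n=\bD+A'
\end{equation}
for another smooth bundle map $A'$ with compact support in~$\oO$. In
particular, $\bD_n$ is Fredholm with $\ind\bD_n=\ind\bD'$.

\textbf{Step 2}: \emph{The uniform estimate.} If $v$ has compact support in
$\interior\Omega$, then $\int dx\wedge dy=0$, and so
$$
\int_\Omega\sigma_n^{-1}\,|dy-\sigma_n\,{*dx}|^2
=\int_\Omega\big(\sigma_n|dx|^2+\sigma_n^{-1}|dy|^2\big).
$$
The functions $\sigma_n^{\pm1}$ and the terms $a_n$ are uniformly bounded. For
such $v$ we conclude that
\begin{equation}\label{eqn:uniform}
\|v\|_{H^1}\le C\big(\|\bD_nv\|_{L^2}+\|v\|_{L^2(\Omega)}\big),
\end{equation}
with $C$ independent of~$n$. The same estimate holds for all $v$ with $\bD$ in
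place of $\bD_n$, because $\bD$ is Fredholm and no nontrivial element of its
kernel vanishes on~$\Omega$. For general $v$, choose a cutoff function $\chi$
supported in $\interior\Omega$ and equal to $1$ near~$\Omega'$. Apply the
first estimate to $\chi v$ and the second to $(1-\chi)v$, on which $\bD_n$ and
$\bD$ agree. The terms involving $d\chi$ are bounded by
$C\|v\|_{L^2(\Omega)}$, so \eqref{eqn:uniform} holds for all~$v$. Restriction
from $H^1$ to $L^2(\Omega)$ is compact, so this is condition (i) of
Definition~\ref{defn:approx}.

\textbf{Step 3}: \emph{Weak limits.} Suppose $v_n\weakto v$ in $H^1$ and
$\bD_nv_n\to\eta$ in $L^2$ along a subsequence. Outside $\Omega'$ we clearly
have $\bD'v=\eta$. On $\Omega$ we have $v_n\to v$ in $L^4$ and $a_n\to a'$ in
$L^4$, so $a_n(v_n)\to a'(v)$ in~$L^2$. Therefore
$$
\sigma_n\,{*dx_n}-dy_n=a_n(v_n)-\bD_nv_n\longrightarrow a'(v)-\eta
\quad\text{in }L^2(\Omega).
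$$
Applying $d$ shows that $d(\sigma_n\,{*dx_n})$ converges in $H^{-1}(\Omega)$.
By Proposition~\ref{prop:isotropic}, $\sigma_n\,{*dx_n}\weakto{*'dx}$. Passing
to the limit in the last display gives $\bD'v=\eta$ on $\Omega$, which is
condition~(ii).

\textbf{Step 4}: \emph{Conclusion.} We have shown that the $\bD_n$
approximate~$\bD'$. Since $\oO$ is open and dense, the test disk for
$\ker\bD'$ contains a smaller test disk that lies in~$\oO$. Let $\aA$ consist
of the smooth bundle maps with compact support in the smaller disk.
Lemma~\ref{lemma:Petri}, applied on $\interior\dot\Sigma$, shows that
\eqref{eqn:Petri} is surjective. By Lemma~\ref{lemma:stability}(1), for large
$n$ there is an $A\in\aA$ with $\dim\ker(\bD_n+A)=k$. The map $A'$ in
\eqref{eqn:conjugate} then satisfies $\dim\ker(\bD+A')=k$.
\end{proof}

\section{Application to holomorphic curves}
\label{sec:curves}

\subsection{The normal operator}

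We recall the reduction to a line bundle from \cite[\S\S3.3--3.5]{Wendl}.
There is a splitting $u^*TW=T_u\oplus N_u$ into complex line bundles, where
$T_u$ is the image of $du$ away from the critical points. Along the boundary
it induces a splitting $u^*TL=\ell^T\oplus\ell^N$. For a symmetric connection
$\nabla$, the operator
\begin{equation}\label{eqn:Du}
\bD_uv=\nabla v+J\circ\nabla v\circ j+(\nabla_vJ)\circ du\circ j
\end{equation}
preserves $T_u$. It thus induces the \emph{normal operator} $\bD_u^N$ on
$N_u\cong u^*TW/T_u$, with boundary condition~$\ell^N$. By
\cite[\S3.4 and Theorem~3]{Wendl},
\begin{equation}\label{eqn:normal}
\begin{split}
\ind\bD_u^N&=\ind(u;\bc)-2Z(du),\\
\kappa(u;\bc)&=2Z(du)+\dim\ker\bD_u^N .
\end{split}
\end{equation}

The operator $\bD_u^N$ acts on sections with a small exponential decay rate,
together with finitely many sections that move the unconstrained orbits. In
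\cite[\S3.5]{Wendl} it is extended to an operator $\widetilde\bD_u^N$ of the
same index, by allowing small exponential growth at the unconstrained
punctures in both domain and target. Conjugating $\widetilde\bD_u^N$ by a
positive function gives an operator $\bD$ as in \S\ref{subsec:general}, whose
set of even punctures is $\Gamma_0(\bc)$.

\begin{lemma}\label{lemma:reduction}
We have $\dim\ker\bD_u^N=\dim\ker\bD$. The numbers $m_0$, $m_1$, $h$ and $d$
associated to $\bD$ are those of Definition~\ref{defn:parity}.
\end{lemma}
\begin{proof}
Clearly $\ker\bD_u^N\subset\ker\widetilde\bD_u^N$. The target of $\bD_u^N$ is
dense in that of $\widetilde\bD_u^N$, so restriction of functionals embeds the
annihilator of $\im\widetilde\bD_u^N$ into that of $\im\bD_u^N$. Hence
$\dim\coker\widetilde\bD_u^N\le\dim\coker\bD_u^N$. As the indices agree, so do
the kernels.

Next, $du$ is a section of $\Hom_\CC(T\dot\Sigma,T_u)$ with boundary values in
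a real subbundle isomorphic to~$\ell^T$. By Lemma~\ref{lemma:parity}, for each
component $C\subset\p\Sigma$ we have
$$
\langle w_1(\ell^T),[C]\rangle\equiv\sum_{z\in C}\ord(du;z)\pmod 2 .
$$
Since $w_1(\ell^N)=w_1(u^*TL)+w_1(\ell^T)$, the two notions of parity for $C$
agree. The statement about $d$ follows by comparing \eqref{eqn:indexu} with
\eqref{eqn:index} and \eqref{eqn:normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By Lemma~\ref{lemma:reduction} and Theorem~\ref{thm:linear}(1),
$$
\max\{0,\ind\bD_u^N\}\le\dim\ker\bD_u^N\le M(g,h,d).
$$
Together with \eqref{eqn:normal}, this is \eqref{eqn:bound}. Condition
\eqref{eqn:criterion} says that $\ind\bD_u^N>d$, which by \eqref{eqn:indexu}
means $d\ge2g+h-1$. In that case $M(g,h,d)=\ind\bD_u^N$, and so
$\kappa(u;\bc)=\ind(u;\bc)$.
\end{proof}

\subsection{Changing the almost complex structure}

It remains to realize a given zeroth order perturbation of $\bD_u^N$ by a
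change of~$J$. The construction is standard (cf.~\cite[\S6]{WendlSuper}), and
we include it in order to check the $C^0$--estimate.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\oO$ be the set of injective points in $\interior\dot\Sigma$. It has full
measure by assumption, and it is open because $u$ is proper. By
Theorem~\ref{thm:linear}(2), there is a bundle map $A$ with compact support in
$\oO$ such that $\dim\ker(\bD+A)=k-2Z(du)$. Since $A$ commutes with
multiplication by real functions, it suffices by \eqref{eqn:normal} and
Lemma~\ref{lemma:reduction} to find $J'$ as in (1) whose normal operator is
$\bD_u^N+A$.

Let $\omega$ be a nondegenerate $2$--form compatible with $J$, chosen to be
the given symplectic form if there is one, and use the metric
$\omega(\cdot,J\cdot)$. Over $\oO$, identify $N_u$ with the orthogonal
complement of~$T_u$. If $Y$ is a field of symmetric endomorphisms of $TW$ that
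anticommute with $J$, then $J'=Je^Y$ is an almost complex structure compatible
with~$\omega$. Suppose $Y$ vanishes along~$u$. Then $u$ is $J'$--holomorphic,
and by \eqref{eqn:Du} the operator $\bD_u$ changes by the term
\begin{equation}\label{eqn:change}
v\mapsto J\circ(\nabla_vY)\circ du\circ j .
\end{equation}

For $z\in\oO$ and $v\in(N_u)_z$, define a complex antilinear map
$b_v:(T_u)_z\to(N_u)_z$ by $J\circ b_v\circ du\circ j=Av$. Its real adjoint
$b_v^*:(N_u)_z\to(T_u)_z$ is also antilinear. Thus $Y_v=b_v+b_v^*$ is a
symmetric endomorphism of $T_{u(z)}W$ that anticommutes with $J$ and depends
linearly on~$v$.

For small $\rho>0$, the exponential map embeds the normal disk bundle of
radius $\rho$ over a neighborhood of $\supp A$. Since $u$ is proper and
$\supp A$ consists of injective points, we can arrange that this tube meets
$u(\dot\Sigma)$ only along its zero section. On the tube, set
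$$
Y(\exp_{u(z)}v)=\beta(|v|/\rho)\,Y_v ,
$$
where $\beta$ is a cutoff function equal to $1$ near $0$ and supported in
$[0,1)$, and $Y_v$ is transported along the radial geodesic by a Hermitian
connection. Extend $Y$ by zero. Then $Y$ is smooth, has compact support,
vanishes along $u$, and satisfies $\nabla_vY=Y_v$ for normal vectors~$v$. By
\eqref{eqn:change}, the normal operator for $J'=Je^Y$ is $\bD_u^N+A$.

Finally, $\|Y\|_{C^0}=O(\rho)$. For small $\rho$, the structure $J'$ is
therefore as $C^0$--close to $J$ as we wish, and $L$ remains totally real.
\end{proof}

\appendix

\section{Isotropic approximation on a surface}

This appendix derives the approximation result used in \S\ref{subsec:restore}
from standard facts about homogenization.

Let $T\subset\RR^2$ be a bounded Lipschitz domain. For $\Lambda\ge1$, let
$\mM(\Lambda)$ be the set of measurable fields of symmetric matrices on $T$
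with eigenvalues in $[\Lambda^{-1},\Lambda]$. A sequence $B_n\in\mM(\Lambda)$
\emph{$H$--converges} to $B$ if, for every $f\in H^{-1}(T)$, the solutions
$x_n,x\in H^1_0(T)$ of $\Div(B_n\nabla x_n)=f=\Div(B\nabla x)$ satisfy
$x_n\weakto x$ in $H^1$ and $B_n\nabla x_n\weakto B\nabla x$ in~$L^2$. For
symmetric matrices this is the same as Spagnolo's $G$--convergence. We use the
following results.
\begin{enumerate}
\item[(H1)] On $\mM(\Lambda)$, $H$--convergence is metrizable and is implied
by convergence almost everywhere.
\item[(H2)] Suppose $B_n$ $H$--converges to $B$, $x_n\weakto x$ in $H^1(T)$,
and $\Div(B_n\nabla x_n)$ converges in $H^{-1}(T)$. Then
$B_n\nabla x_n\weakto B\nabla x$ in $L^2(T)$. No boundary condition is
required.
\item[(H3)] Every $B\in\mM(\Lambda)$ is the $H$--limit of a sequence of scalar
matrix fields in $\mM(\Lambda')$, for some~$\Lambda'$.
\end{enumerate}
For (H1) and (H2), see \cite{MT} and \cite[Chapter~1]{Allaire}. Statement (H3)
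is the theorem of Marino and Spagnolo \cite{MS}.

\begin{prop}\label{prop:isotropic}
Let $\Omega$ be a compact oriented surface with boundary and
$\Omega'\subset\interior\Omega$ a compact subsurface. Let $j$ and $j'$ be
complex structures that induce the orientation and agree outside $\Omega'$,
with Hodge operators $*$ and~$*'$. Let $\oO$ be an open set of full measure.
Then there are $\Lambda\ge1$ and smooth functions
$\sigma_n:\Omega\to[\Lambda^{-1},\Lambda]$ with the following properties.
\begin{enumerate}
\item $\sigma_n-1$ has compact support in $\oO\cap\interior\Omega'$.
\item If, along a subsequence, $x_n\weakto x$ in $H^1(\Omega)$ and
$d(\sigma_n\,{*dx_n})$ converges in $H^{-1}(\Omega)$, then
$\sigma_n\,{*dx_n}\weakto{*'dx}$ in $L^2(\Omega)$ along that subsequence.
\end{enumerate}
\end{prop}
\begin{proof}
Triangulate $\Omega'$ so that each closed triangle lies in a $j$--holomorphic
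chart, and let $T$ be one of the open triangles. The form
$(\lambda,\mu)\mapsto\lambda\wedge*'\mu$ is symmetric and positive. In the
chart we can therefore write $*'\lambda=*(B\lambda)$ with $B$ a smooth field
of positive symmetric matrices. Also, $d(\sigma\,{*dx})$ is
$\Div(\sigma\nabla x)$ times the Euclidean area form.

By (H3), $B$ is the $H$--limit on $T$ of scalar functions $\sigma_n^T$ with
values in some interval $[\Lambda^{-1},\Lambda]$. We can use the same
$\Lambda$ for all of the finitely many triangles. By mollifying and cutting
off, each $\sigma_n^T$ is an almost everywhere limit of smooth functions that
take values in the same interval and equal $1$ outside a compact subset of
$T\cap\oO$. By (H1) and a diagonal argument, we may assume that the
$\sigma_n^T$ are themselves of this form.

Define $\sigma_n$ to be $\sigma_n^T$ on each $T$ and $1$ elsewhere. This
gives~(1). In the situation of (2), the sequence $\sigma_n\,{*dx_n}$ is
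bounded in $L^2(\Omega)$. It converges weakly to $*'dx$ on each open triangle
by (H2), and also outside $\Omega'$, where $\sigma_n=1$ and $*'=*$. These sets
cover $\Omega$ up to a null set, which proves~(2).
\end{proof}

\end{document}
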